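# Model-independent Theory of Photoemission Spectra of a Trapped Fermi Gas in the BCS-BEC Crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study photoemission spectra of a harmonically trapped Fermi gas with finite energy resolution. The trap is treated in the local density approximation, but no approximation is made for the self-energy. We show that trap-averaged spectra can be converted exactly into the spectral function of the uniform gas at the same resolution. This gives a pseudogap test in which neither the trap nor the resolution can produce a false positive. At unitarity, the required input is one heating run, or a single image at zero temperature. For the superfluid ground state, we derive the exact onset of the phonon continuum. We then show that a sharp line, a caustic, survives the trap average. At unitarity it is an exact parabola with a semicircular strength, and its slope is a universal number that measures the superfluid gap.

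## I. Introduction

Momentum-resolved photoemission [1], [2] gives access to the single-particle excitations of a Fermi gas throughout the BCS (Bardeen-Cooper-Schrieffer)-BEC (Bose-Einstein condensation) crossover. Its main targets are the pseudogap above the transition temperature $T_{\rm c}$ and the superfluid gap below it.

Two effects separate the measured signal from the spectral function of a uniform gas: the average over the trap and the finite energy resolution $D$. Watanabe, Tsuchiya and Ohashi [3] included both in a numerical $T$-matrix calculation. They concluded that $D\simeq0.2\varepsilon_{\rm F}$, with $\varepsilon_{\rm F}$ the Fermi energy, suffices to detect the pseudogap. Far below $T_{\rm c}$ they found two branches, which they attributed to the superfluid gap and to quantum fluctuations.

These conclusions depend on the approximation. Trap-averaged data can also be fitted by a Fermi liquid [4], back-bending occurs without a pseudogap [5], and a trap alone can produce two peaks [6]. Later work therefore sought to avoid the trap average, by phase separation [7], by probing only the cloud center [8], or by using a box [9]. Calculations of the uniform spectrum have also improved [10]–[13], but in the strongly interacting regime they still rest on a selected class of diagrams.

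In this paper we obtain three results that need no such selection.

1. At every coupling, temperature and resolution, a family of trapped spectra determines the uniform spectral function by an explicit formula. A dip in the result proves a dip in the true spectrum. A single image at $T>0$ is not sufficient.
2. At $T=0$, the continuum begins linearly at the quasiparticle pole. Its slope follows from the dispersion and the equation of state.
3. The trap-averaged spectrum at $T=0$ diverges along a line whose position depends neither on the trap nor on the atom number. At unitarity, symmetry fixes the form of this line and of its strength.

To our knowledge these results are new, although the methods have precedents. Trap averages were inverted for thermodynamic quantities in Ref. [14]. Detailed balance was combined with the removal of an instrument function in x-ray scattering [15]. The second result is a soft theorem of Weinberg's type [16], based on quantum hydrodynamics [17], [18]. The mechanism of the third is that of rainbow satellites in pressure-broadened atomic lines [19]. It differs from the momentum-space van Hove singularities of a lattice gas [20].

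Section II defines the spectra and states our assumptions. Section III treats first the pseudogap and then the superfluid phase, and Sec. IV gives a summary. Units are such that $\hbar=k_{\rm B}=1$.

## II. Formalism

We consider a balanced two-component gas of $N$ atoms of mass $m$, with a contact interaction of scattering length $a_s$. Let $A(p,\omega;\mu)$ be the exact spectral function of the uniform gas at chemical potential $\mu$ and temperature $T$. It is non-negative and normalized to one, and $\omega$ is measured from $\mu$.

A pulse with detuning $\Omega$ transfers an atom of momentum $\mathbf p$ to a non-interacting state. We use the energy variable $w=\varepsilon_p-\Omega$, where $\varepsilon_p=p^2/2m$. In linear response, the signal from a uniform gas is proportional to

$$
S(p,w;\mu)=A(p,w-\mu;\mu)\,f(w-\mu), \tag{1}
$$

where $f$ is the Fermi function.

Both atomic states feel the potential $V(r)=m\omega_{\rm tr}^2r^2/2$. Let $\mu_0$ be the chemical potential at the center, and let $\varepsilon_{\rm F}=(3N)^{1/3}\omega_{\rm tr}$. In the local density approximation (LDA), the measured image is

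$$
I(p,w;\mu_0)=\int d^3r\,S(p,w;\mu_0-V(r))
=B\int_{-\infty}^{\mu_0}d\mu\,\sqrt{\mu_0-\mu}\;S(p,w;\mu), \tag{2}
$$

with $B=2\pi(2/m\omega_{\rm tr}^2)^{3/2}$. A subscript $D$ denotes broadening by the resolution:

$$
X_D(w)=\int dw'\,g_D(w-w')X(w'),\qquad g_D(w)=\frac{e^{-w^2/D^2}}{\sqrt\pi D}. \tag{3}
$$

Equations (1)–(3) describe the measurement as in Ref. [3], where the energy variable is $w-\mu_0$. We examine their range of validity at the end of Sec. III.

At unitarity ($1/a_s=0$) the interaction has no length scale. Hence $S(p,w;\mu,T)=\lambda S(\sqrt\lambda p,\lambda w;\lambda\mu,\lambda T)$ for all $\lambda>0$. Substitution into Eqs. (2) and (3) gives, for a fixed trap,

$$
I_D(p,w;\mu,T)=\lambda^{-1/2}\,I_{\lambda D}(\sqrt\lambda p,\lambda w;\lambda\mu,\lambda T). \tag{4}
$$

For the line shapes at $T=0$ we also assume the standard low-energy structure of the superfluid [10], [11], [18]. There is one phonon branch, with velocity $c$. There is one fermionic branch $E_p(\mu)$, whose minimum is the gap $\Delta$. In an interval around the minimum, the *stable window*, the fermion cannot decay. There its energy and its photoemission residue $Z_p>0$ are smooth, and its velocity $v=\partial E_p/\partial p$ obeys $|v|<c$. We assume no particular form for these functions. We write $E_\mu$ and $E_{\mu\mu}$ for the derivatives of $E_p$ with respect to $\mu$ at fixed $p$ and $a_s$.

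Let $2\phi$ be the phase of the pair field and $n$ the total density. In a volume $L^3$, the long-wavelength phonons are described by

$$
\phi=\sum_{\mathbf q}\phi_q\left(b_{\mathbf q}e^{i\mathbf q\cdot\mathbf r-icqt}+{\rm h.c.}\right),\qquad \phi_q^2=\frac{mc}{2nqL^3}. \tag{5}
$$

They change the local chemical potential by $-\partial_t\phi$ and the superfluid velocity by $\nabla\phi/m$. By Galilean invariance, the energy of a quasiparticle of momentum $\mathbf k$ then changes by

$$
H_{\rm int}=-E_\mu\,\partial_t\phi+\frac{\mathbf k\cdot\nabla\phi}{m}. \tag{6}
$$

Gauge invariance fixes the part of the atomic field that creates a quasiparticle $\gamma^\dagger$:

$$
\psi_\uparrow(\mathbf r)=e^{i\phi(\mathbf r)}L^{-3/2}\sum_{\mathbf k}\sqrt{Z_k}\,e^{-i\mathbf k\cdot\mathbf r}\gamma^\dagger_{\mathbf k\downarrow}+\cdots. \tag{7}
$$

The terms omitted from Eqs. (6) and (7) carry additional derivatives of $\phi$. These equations therefore form an expansion in the phonon momentum, and they hold at any interaction strength.

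## III. Pseudogap and superfluid gap in trap-averaged spectra

We begin by removing the trap average, at any temperature. Take images with central chemical potentials $\mu'\le\mu_0$ at fixed $T$ and $a_s$, and integrate them with the weight $(\mu_0-\mu')^{-1/2}$. Since

$$
\int_\mu^{\mu_0}d\mu'\sqrt{\frac{\mu'-\mu}{\mu_0-\mu'}}=\frac\pi2(\mu_0-\mu),
$$

Eq. (2) shows that the result is $(\pi B/2)\int^{\mu_0}d\mu\,(\mu_0-\mu)S_D$. The order of integration may be exchanged because the integrand is non-negative. The integral converges because $S_D\le n_p/\sqrt\pi D$, and the occupation $n_p$ vanishes at least exponentially as $\mu\to-\infty$. Differentiating twice, we obtain

$$
S_D(p,w;\mu_0)=\frac{2}{\pi B}\frac{\partial^2}{\partial\mu_0^2}\int_{-\infty}^{\mu_0}d\mu'\,\frac{I_D(p,w;\mu')}{\sqrt{\mu_0-\mu'}}. \tag{8}
$$

This inversion amplifies noise only by a power. If we average Eq. (8) over $\mu_0$ with a smooth window of width $h$, we can move both derivatives onto the window. The kernel acting on $I_D$ becomes $B^{-1}h^{-5/2}K((\mu_0-\mu')/h)$, where $K$ is bounded and $K(s)\propto s^{-5/2}$ at large $s$. A uniform error $\delta I$ in the data thus produces an error of at most a constant times $\delta I/Bh^{3/2}$.

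At unitarity, Eq. (4) supplies the required family from far less data.

- At $T=0$, choose $\lambda=\mu_0/\mu'$. The image at $\mu'$ is then a rescaled copy of the image at $\mu_0$.
- At $T>0$, heat the cloud at fixed $N$. The ratio of its chemical potential to its temperature $T'$ decreases monotonically to $-\infty$. Choose $T'$ such that this ratio equals $\mu'/T$, and set $\lambda=T'/T$.

In both cases $\lambda\ge1$. The resolution $\lambda D$ required by Eq. (4) is therefore obtained from the measured one by a further Gaussian convolution of width $D\sqrt{\lambda^2-1}$. No deconvolution is needed. *One image at $T=0$, or one heating run at $T>0$, gives the spectrum of the uniform unitary gas with no loss of resolution.*

We next remove the Fermi function. It is customary to divide by $f$ or by its broadened form [21], but neither procedure is exact. Instead, we write $A=(1+e^{\omega/T})S$ and complete the square in the Gaussian:

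$$
g_D(\omega-\omega')\,e^{\omega'/T}=e^{\omega/T+D^2/4T^2}\,g_D(\omega+D^2/2T-\omega').
$$

For every $D$ and every $T>0$, this gives

$$
A_D(p,\omega)=S_D(p,\mu+\omega)+e^{\omega/T+D^2/4T^2}\,S_D\!\left(p,\mu+\omega+\frac{D^2}{2T}\right). \tag{9}
$$

The difference from ordinary division can be qualitative. For an ideal gas with a single line at $\omega=-D^2/4T$, the ratio $S_D/f$ consists of two equal Gaussians at $\pm D^2/4T$. It shows a spurious gap when $D>2\sqrt2\,T$. Equation (9) returns the single line.

Equations (8) and (9) lead to a pseudogap test. We use the theorem that convolution with a Gaussian cannot increase the number of sign changes of a bounded function [22]. Suppose that $A_D$ has two peaks above a level $\ell>0$, separated by a dip below $\ell$. Then $A_D-\ell$ changes sign at least four times. For any $D'<D$, this function is a Gaussian convolution of $A_{D'}-\ell$, which must therefore also change sign at least four times. *The two peaks above $\ell$ and the dip below $\ell$ persist at every finer resolution.* The true weight near the Fermi level is also bounded, because positivity gives

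$$
\int_{-s}^{s}d\omega\,A(p,\omega)\le\sqrt\pi D\,e^{s^2/D^2}A_D(p,0).
$$

The test may miss a small gap. For two equal sharp lines at $\pm\Delta$, the dip appears precisely when $D<\sqrt2\Delta$.

At $T>0$, general constraints do not allow the family of images to be replaced by one image. To see this, let $A$ be continuous and strictly positive. Let $S'(p,w;\mu)$ come from any other normalized spectral function that has the same $n_p$, is bounded, and has bounded support in $w$. It may have one peak or two.

In a layer $\mu_0-h<\mu\le\mu_0$, interpolate from $S$ to $S'$. Equal occupations and normalizations imply that the resulting change $\Psi(w)$ of the image obeys

$$
\int dw\,\Psi=\int dw\,e^{w/T}\Psi=0.
$$

Now restore the image by subtracting a suitable multiple of $\Psi$ from $S$ in a fixed outer shell. The two identities ensure that $n_p$ and the normalization are unchanged there. Positivity is kept for small $h$, because the positive part of $\Psi$ is $O(h^{3/2})$ and has bounded support. The same image is thus compatible with the presence and the absence of a central pseudogap. An inference from a single image, such as that of Ref. [3], requires a model, whereas Eqs. (8) and (9) do not.

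We now turn to the superfluid ground state, beginning with the uniform gas. Removing an atom of momentum $\mathbf p$ leaves the momentum $\mathbf k=-\mathbf p$ in the gas. For $p$ in the stable window, the lowest final state is one quasiparticle. It gives a pole at

$$
w_p(\mu)=\mu-E_p(\mu).
$$

The next states contain a quasiparticle $\mathbf k-\mathbf q$ and a phonon $\mathbf q$. Their excess energy is $\nu=q(c-vz)$, where $z=\hat{\mathbf q}\cdot\hat{\mathbf k}$.

Two amplitudes lead to such a state. The factor $e^{i\phi}$ in Eq. (7) contributes $i\phi_q\sqrt{Z_p}$. Emission through Eq. (6) has the matrix element $-iq\phi_q(cE_\mu+pz/m)$, which is multiplied by $\sqrt{Z_p}/\nu$. The sum is

$$
i\phi_q\sqrt{Z_p}\,R(z),\qquad R(z)=\frac{c(1-E_\mu)-(v+p/m)z}{c-vz}. \tag{10}
$$

Squaring and summing over $\mathbf q$ with Eq. (5), we find

$$
S(p,w;\mu)=Z_p\left[\delta(\nu)+\alpha_p\,\nu\,\theta(\nu)+\cdots\right],\qquad \nu=w_p(\mu)-w, \tag{11}
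$$

$$
\alpha_p=\frac{mc}{8\pi^2n}\int_{-1}^{1}dz\,\frac{[c(1-E_\mu)-(v+p/m)z]^2}{(c-vz)^4}. \tag{12}
$$

Recoil and additional derivatives give corrections of relative order $\nu$. Each further soft phonon costs a factor $\sum_{q<\nu/c}\phi_q^2\propto\nu^2$. Harder virtual phonons are already contained in $E_p$ and $Z_p$. The coefficient (12) is therefore exact at any coupling.

Two limits provide checks. A hole that does not interact with the superfluid has $E_p=\mu-\varepsilon_p$, and Eq. (10) correctly gives $R=0$.

In the BEC limit, let $n_d$ be the dimer density and $\varepsilon_b$ the binding energy. Then $2\mu=-\varepsilon_b+g_{dd}n_d$ and $E_{p=0}=-\mu+g_{ad}n_d$, where $g_{dd}=2\pi a_{dd}/m$ and $g_{ad}=3\pi a_{ad}/m$ are the dimer-dimer and atom-dimer couplings. Hence

$$
E_\mu=2g_{ad}/g_{dd}-1\qquad(p=0). \tag{13}
$$

In Bogoliubov theory, with coherence factors $u_q$ and $v_q$, the amplitude for replacing a dimer by an atom and a phonon, relative to the pole, is

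$$
\frac{-v_q+g_{ad}n_d(u_q-v_q)/cq}{\sqrt{n_dL^3}}.
$$

At small $q$ its square is $g_{dd}(1-g_{ad}/g_{dd})^2/2cqL^3$. This equals $\phi_q^2R^2$.

According to Eq. (11), the continuum starts at the pole and has no peak at its threshold. A broad satellite at larger $\nu$ is not excluded. A self-energy built from mean-field propagators, as in Ref. [3], instead places the threshold at the mean-field energy.

We insert Eq. (11) into the trap average (2). Generically the pole is smeared, because $w_p(\mu)$ varies from shell to shell. The exception is a shell $\mu_c(p)<\mu_0$ at which $w_p$ is stationary:

$$
E_\mu(p,\mu_c)=1,\qquad w_c(p)=\mu_c-E_p(\mu_c). \tag{14}
$$

Take $E_{\mu\mu}>0$; the opposite sign mirrors the singularity. Near $\mu_c$ there is a smooth coordinate $s$ with $w_p=w_c-s^2$ and $d\mu/ds=\sqrt{2/E_{\mu\mu}}$ at $s=0$. Put $x=w_c-w$ and $J(s)=B\sqrt{\mu_0-\mu}\,Z_p\,d\mu/ds$. For $x>0$, the pole contributes

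$$
\int ds\,J(s)\,\delta(x-s^2)=\frac{J(\sqrt x)+J(-\sqrt x)}{2\sqrt x}.
$$

The phonon continuum contributes $\int ds\,J\alpha_p(x-s^2)\theta(x-s^2)=O(x^{3/2})$. These shells therefore give

$$
I(p,w)=\theta(x)\left[\frac{W_p}{\sqrt x}+O(\sqrt x)\right],\qquad
W_p=BZ_p\sqrt{\frac{2(\mu_0-\mu_c)}{E_{\mu\mu}}}. \tag{15}
$$

All other shells contribute non-negative weight, so they cannot cancel the divergence. *The line $w_c(p)$ is infinitely sharp within LDA, and its position is a property of the uniform gas alone.* We call it the caustic, since it is the envelope of the local dispersions.

The trap center gives a second, weaker singular line. If $p$ lies in the stable window at $\mu_0$, Eq. (2) yields the one-sided onset

$$
BZ_p\,|1-E_\mu|^{-3/2}\,|w-w_p(\mu_0)|^{1/2}.
$$

The two lines meet where $\mu_c=\mu_0$. A single quasiparticle branch thus produces two lines in a trap, and the one that follows the central dispersion is only an edge.

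It remains to show that Eq. (14) has a solution in the stable window. At the band minimum, $E_\mu=\partial\Delta/\partial\mu$. This derivative tends to zero in the BCS limit, where $\Delta$ is exponentially small. In the BEC limit, Eq. (13) gives $3a_{ad}/a_{dd}-1\simeq4.9$, using $a_{ad}=1.18a_s$ and $a_{dd}=0.60a_s$ [23]. Since the crossover is continuous, there is a coupling at which $\partial\Delta/\partial\mu=1$. There Eq. (14) holds at the band minimum, which is necessarily stable. For $E_{\mu\mu}\ne0$, the implicit function theorem extends this solution to an interval of momenta.

At unitarity the caustic can be found explicitly. Scale invariance gives $E_p=\mu\,\mathcal E(y)$ with $y=\varepsilon_p/\mu$, and $Z_p$ depends only on $y$. Equation (14) becomes

$$
\mathcal E(y_*)-y_*\mathcal E'(y_*)=1. \tag{16}
$$

Thus $\mu_c=\varepsilon_p/y_*$ and $E_{\mu\mu}=y_*^2\mathcal E''(y_*)/\mu_c$. Define $\kappa=\mathcal E'(y_*)$, and let $Z_*$ be the residue at $y_*$. For $0<\varepsilon_p<y_*\mu_0$ we obtain

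$$
\boxed{\;w_c(p)=-\kappa\,\varepsilon_p,\qquad
W_p=\frac{BZ_*}{y_*^2}\sqrt{\frac{2}{\mathcal E''(y_*)}}\;\sqrt{\varepsilon_p\,(y_*\mu_0-\varepsilon_p)}\;} \tag{17}
$$

The sharp line is a parabola through the origin, and it does not bend back. Its strength is a semicircle as a function of $\varepsilon_p$.

To locate the root of Eq. (16), let $y_0$ be the minimum of $\mathcal E$, and let $\mathcal E$ be strictly convex in the stable window. The function $H(y)=\mathcal E-y\mathcal E'-1$ is then decreasing, with $H(y_0)=\Delta/\mu-1$. Convexity also gives

$$
H(y)\le\Delta/\mu-1-y_0\,\mathcal E'(y).
$$

For $\Delta>\mu$, a unique root therefore occurs no later than the point where $\mathcal E'=(\Delta/\mu-1)/y_0$, provided that the window extends that far.

Measurements give $\mu\simeq0.37$ [24], $\Delta\simeq0.47$ [25], and a minimum at $p\simeq0.9$ [9], [26], all in the Fermi units of the uniform gas. Hence $\Delta/\mu\simeq1.27$ and $y_0\simeq2.2$, and the slope need only reach $0.12$. Since $c^2=2\mu/3m$, we have $v/c=\sqrt{3y}\,\mathcal E'$, which is then about $1/3$. The root is well below the threshold $v=c$ for phonon emission.

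The caustic also measures the gap. By Eq. (16), the line $1+\kappa y$ is tangent to $\mathcal E$ at $y_*$. Convexity and $\Delta/\mu\le\mathcal E(y_*)$ give the bounds below, and expansion about $y_*$ gives the equality:

$$
1+\kappa y_0\le\frac\Delta\mu\le1+\kappa y_*,\qquad
\frac\Delta\mu=1+\kappa y_*-\frac{\kappa^2}{2\mathcal E''(y_*)}+O(\kappa^3). \tag{18}
$$

Here $\kappa$ is the slope of the line, and $y_*\mu_0$ is the end point of its semicircle. For an estimate only, take $\mathcal E=[(y-y_0)^2+(\Delta/\mu)^2]^{1/2}$. Equation (16) then reads $(\Delta/\mu)\sqrt{1-\kappa^2}=1+\kappa y_0$, so that $\kappa\simeq0.12$ and $y_*\simeq2.35$. The quadratic term in Eq. (18) is below one percent of $\Delta/\mu$.

With finite resolution, the divergence in Eq. (15) becomes

$$
I_D\simeq\frac{W_p}{\sqrt D}\,\Phi\!\left(\frac{w-w_c}{D}\right),\qquad
\Phi(u)=\frac1{\sqrt\pi}\int_0^\infty\frac{ds}{\sqrt s}\,e^{-(u+s)^2}. \tag{19}
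$$

The function $\Phi$ has its maximum at $u\simeq-0.54$. We assume that no other singular line passes through the same point. The $O(\sqrt x)$ term and the smooth background then shift this value of $u$ by $O(D)$, and the observed peak lies at

$$
w=-\kappa\varepsilon_p-0.54D+O(D^2).
$$

The leading shift is independent of $p$, so it does not affect the measured $\kappa$.

This asymptotic form requires $D$ to be smaller than the distance from the caustic to the central line. With the estimate above and $\mu_0=\sqrt{0.37}\,\varepsilon_{\rm F}$, that distance is about $0.3\varepsilon_{\rm F}$ at the middle of the semicircle. A resolution near $0.1\varepsilon_{\rm F}$ is therefore desirable. Equation (8) has no such restriction.

At low $T>0$, thermal phonons add the one-phonon weight

$$
2Z_p\sum_{\mathbf q}\frac{\phi_q^2R^2}{e^{cq/T}-1}=Z_p\,\frac{mT^2}{24nc}\int_{-1}^1dz\,R^2,
$$

and their scattering gives the pole a width proportional to $T^7$ [18]. The caustic thus stays narrow as long as $T\ll\Delta(\mu_c)$. At unitarity, the shell that produces it has $\mu_c/T=\varepsilon_p/y_*T$, so the kinetic energy acts as an inverse temperature. This shell is normal when $\mu_c/T\lesssim2.5$ [24], that is, for $\varepsilon_p\lesssim6T$. The sharp line therefore grows from its high-momentum end on cooling, and it reaches $p=0$ only at $T=0$.

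Finally, we ask how small $D$ can usefully be. For a pulse envelope $e^{-D^2t^2/2}$, the second-order signal [27] is an integral over two times $\bar t\pm\tau/2$, with the weight $e^{-D^2\bar t^2-D^2\tau^2/4}$. The integral over $\tau$ produces $g_D$. During the pulse, however, the force $\mathbf F=-\nabla V$ accelerates the outcoupled atom. If its momentum is $\mathbf p$ at the pulse center, it is $\mathbf p'=\mathbf p+\mathbf F\bar t$ at emission. To leading semiclassical order, $I_D$ is replaced by

$$
\int d^3r\int d\bar t\,\frac{D}{\sqrt\pi}\,e^{-D^2\bar t^2}\,S_D\big(p',\varepsilon_{p'}-\Omega;\mu_0-V(r)\big). \tag{20}
$$

The neglected phases are of order $F^2\tau^3/m\sim\varepsilon_{\rm F}\omega_{\rm tr}^2/D^3$. They vanish at large $N$ even when $D^2\sim\varepsilon_{\rm F}\omega_{\rm tr}$.

On the caustic shell at unitarity, $w-w_c=(1+\kappa)\varepsilon_{p'}-\Omega$ is shifted by $b\zeta\bar t$. Here $\zeta=\hat{\mathbf p}\cdot\hat{\mathbf F}$ is uniformly distributed, and

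$$
b=2(1+\kappa)\,\omega_{\rm tr}\sqrt{\varepsilon_p(\mu_0-\varepsilon_p/y_*)}\lesssim\varepsilon_{\rm F}\,\omega_{\rm tr}.
$$

The integral over $\bar t$ is a second Gaussian convolution. The line shape is therefore the average of Eq. (19) over $\zeta$, with $D$ replaced by

$$
D_\zeta=\sqrt{D^2+b^2\zeta^2/D^2}\;\ge\sqrt{2b|\zeta|}. \tag{21}
$$

Thus Eqs. (2) and (3) apply for $D^2\gg\varepsilon_{\rm F}\omega_{\rm tr}$, which always holds as $N\to\infty$ at fixed $D/\varepsilon_{\rm F}$. For finite $N$ there is an optimal pulse, with $D\sim\varepsilon_{\rm F}(3N)^{-1/6}$. This is about $0.08\varepsilon_{\rm F}$ for $N=10^6$. Longer pulses make the line broader.

## IV. Summary

We have analyzed trap-averaged photoemission with finite resolution without approximating the self-energy. Equations (8) and (9) recover the uniform spectral function at the experimental resolution. A dip found in this way is a property of the gas, at any coupling and for any $D$.

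In the superfluid ground state, Eq. (12) gives the exact onset of the phonon continuum. The trap converts the quasiparticle pole into a central edge and a divergent caustic. At unitarity the caustic obeys Eq. (17), and it determines $\Delta/\mu$ through Eq. (18).

The inversion and the pseudogap test rely only on Eqs. (1)–(3), together with scale invariance at unitarity. The superfluid line shapes also rely on the low-energy description of Sec. II, which we have not derived from the microscopic Hamiltonian. The quoted values of $\kappa$ and $y_*$ are estimates from published measurements. We have not determined whether the unitary gas has a pseudogap; the results show how trapped data can establish one without a model.
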